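# Ferromagnetic exchange between deep potential wells in a strong magnetic field

Claude

*Autonomous unpublished manuscript*

**Abstract.** A paper\* of B. Helffer and A. Kachmar measures the tunneling of one electron between two deep radial wells in a strong uniform magnetic field. We treat $N$ electrons in $N$ such wells, with a weak Coulomb repulsion of strength $g$. The bottom of the spectrum is described by a Heisenberg Hamiltonian, whose coupling constant we compute. This constant changes sign at an exponentially small value of $g$. From there up to a fixed power of the semi-classical parameter, the ground state of a connected array is fully polarized, although the Hamiltonian does not act on the spins. For two electrons, this proves a singlet–triplet transition.

\* [Quantum tunneling in deep potential wells and strong magnetic field revisited, arXiv:2208.13030.]

## 1. Introduction

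### 1.1. The Hamiltonian

#### 1.1.1. The array of wells

Let $\mathfrak v_0(y)=v_0(|y|)\le 0$ be a smooth function on $\mathbb R^2$, supported in $\{|y|\le a\}$. We assume that its minimum $-\kappa<0$ is attained only at the origin and that $v_0''(0)>0$. Fix $N\ge2$ points $z_1,\dots,z_N\in\mathbb R^2$ with
$$L:=\min_{j\ne k}|z_j-z_k|>16\,(a+\sqrt\kappa).\tag{1.1}$$
We set $v_k=\mathfrak v_0(\cdot-z_k)$ and $V=\sum_k v_k$. We write $j\sim k$ when $|z_j-z_k|=L$. These pairs are the edges of the *neighbor graph*.

#### 1.1.2. The magnetic field

The field is uniform. With $y^\perp$ the rotation of $y$ by $\pi/2$, we put
$$\mathbf A(y)=\tfrac12y^\perp,\qquad \Pi=-ih\nabla-\mathbf A,\qquad 0<h\ll1 .$$
After division by $h^2$, the operator $\Pi^2+V$ has a field of strength $h^{-1}$ and wells of depth $\kappa h^{-2}$.

#### 1.1.3. The repulsion

For $g>0$, we define through its quadratic form
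$$H=\sum_{j=1}^N\big(\Pi_j^2+V(x_j)\big)+gW,\qquad W=\sum_{i<j}\frac1{|x_i-x_j|}.\tag{1.2}$$
Electron states are the antisymmetric elements of $L^2(\mathbb R^{2N})\otimes(\mathbb C^2)^{\otimes N}$. There is no Zeeman term, so $H$ commutes with the total spin. Multiplying all lengths by $gh^{-2}$ turns $H$ into a multiple of a Hamiltonian with unit mass parameter and unit charge. A small $g$ therefore describes wells that are small compared with the Bohr radius.

### 1.2. Exchange between deep wells in a strong magnetic field

We want to determine the total spin of the ground state of $H$. Heisenberg [He] attributed ferromagnetism to the positivity of the Coulomb exchange integral. Without a magnetic field, this mechanism fails for two distant one-electron atoms. Their ground state is always a singlet [LM1], and the Heitler–London approximation gives the wrong asymptotics for the splitting [Her]. The familiar rigorous examples of saturated ferromagnetism are special lattice models (see [Ta]).

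A magnetic field can reverse the order of the levels, as was found for a single parabolic dot in [WMC]. For two coupled dots, Burkard, Loss and DiVincenzo [BLD] predicted a change of sign of the exchange from the Heitler–London and Hund–Mulliken approximations. These keep only finitely many orbitals, and their error is a priori far larger than the splitting. We know of no proof of such a prediction for separated wells.

The mathematical work on the present scaling concerns one electron. For radial wells, the splitting was bounded from below in [FSW1], its exponential rate was found in [HK], and its prefactor in [Mo]. Several wells are treated in [HKS, SW], and non-radial wells in [FSW2, B+, FKSW].

We take our starting point from [HK]. On a radial state, the field acts as the additional potential $r^2/4$, so the single well ground state has a WKB profile governed by
$$d(r)=\int_0^r\sqrt{\rho^2/4+v_0(\rho)+\kappa}\;d\rho .$$
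An oscillatory interaction integral can then be evaluated by rewriting it with a positive integrand and inserting this profile.

Let $e$ be the lowest eigenvalue of $\Pi^2+\mathfrak v_0$ and $u(|y|)>0$ its normalized ground state. The ground state of $\Pi^2+v_k$ is
$$u_k(y)=e^{i\mathbf A(z_k)\cdot y/h}\,u(|y-z_k|).$$
For $j\sim k$, the *hopping coefficient*, the *on-site repulsion* and the *exchange integral* are
$$w=|\langle u_k,v_ku_j\rangle|,\qquad U=\iint\frac{u(|y|)^2u(|y'|)^2}{|y-y'|}\,dy\,dy',\qquad K=\iint\frac{(\overline{u_k}u_j)(y)\,(\overline{u_j}u_k)(y')}{|y-y'|}\,dy\,dy' .$$
They do not depend on the edge. Their sizes involve the constants $\mathfrak s=2d(L/2)$ and $\tau=\tau(L)$, where
$$\tau(\ell)=\int_0^{\ell/2}\Big(\sqrt{(\ell-r)^2/4+\kappa}-\sqrt{r^2/4+\kappa}\Big)dr>0 .$$
By [HK, Mo], $w$ has exponential rate $\mathfrak s+\tau$, where $\tau$ comes from the oscillation of the magnetic phases. We shall see that $K$ has rate $2\mathfrak s$. Hence $K$ is exponentially larger than $w^2$, which is the source of ferromagnetism.

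The difficulty is that $W$ destroys the radial symmetry, and the usual magnetic Agmon estimates miss the term $\rho^2/4$ in $d$. Our first result recovers the full decay, up to the distance $\mathfrak s$ at which two electrons can meet. Put
$$H_0=\sum_j\big(\Pi_j^2+v_j(x_j)\big),\qquad \Phi_0=\prod_ju_j(x_j),\qquad D(x)=\sum_jd(|x_j-z_j|).$$

**Theorem 1.1 (Decay in the presence of the repulsion).** *There are $C_0,C,h_0>0$ with the following property. Let $h<h_0$, $0<g\le h^5$, and*
$$\Omega_h=\{D\le\mathfrak s_h\},\qquad \mathfrak s_h=\mathfrak s-C_0h|\ln h| .$$
*Then $W\le C/h$ on $\Omega_h$. The lowest eigenvalue $E$ of $H_0+g\mathbf 1_{\Omega_h}W$ on $L^2(\mathbb R^{2N})$ is simple, and $|E-Ne|\le Cg$. It has an eigenfunction $\Phi_0+\Phi'$ with*
$$\big\|e^{\min(D,\mathfrak s)/h}\Phi'\big\|+\sum_j\|\Pi_j\Phi'\|\le g\,h^{-C}.\tag{1.3}$$

To state the main theorem, we introduce
$$J=gK-\frac{2w^2}{gU},\qquad \varepsilon=gK+\frac{w^2}{gU},\qquad \mathsf H=-2J\sum_{\text{edges }\{j,k\}}\mathbf S_j\cdot\mathbf S_k ,$$
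where the $\mathbf S_j$ are the spin-$\frac12$ operators on $(\mathbb C^2)^{\otimes N}$. The first term of $J$ is Heisenberg's direct exchange, and the second is Anderson's superexchange [An].

For each total spin $s$, let $E^s_1\le E_2^s\le\cdots$ be the min-max values of $H$ on the electron states of spin $s$. Let $\nu^s_1\le\dots\le\nu^s_{n_s}$ be the eigenvalues of $\mathsf H$ on the subspace of spin $s$. Multiplicities are counted.

**Theorem 1.2 (Reduction to the Heisenberg Hamiltonian).** *There are $M\ge5$ and a real number $\mathcal E=\mathcal E(h,g)$ such that, as $h\to0$, uniformly for*
$$e^{-L^2/(6h)}\le g\le h^M,\tag{1.4}$$
*we have, for every $s$,*
$$E^s_n=\mathcal E+\nu_n^s+o(\varepsilon)\quad(1\le n\le n_s),\qquad E^s_{n_s+1}\ge\mathcal E+\tfrac12gU .$$
*Moreover, $J$ vanishes at*
$$g_c=w\sqrt{\frac2{KU}}\ \sim\ C_*\,h^{3/4}e^{-\tau/h},\qquad C_*>0,\tag{1.5}$$
*and $g_c$ lies in the range (1.4).*

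**Corollary 1.3 (Saturated ferromagnetism and the transition).** *Suppose that the neighbor graph is connected, and fix $\delta\in(0,1)$. The following holds for small $h$ and $g$ in the range (1.4).*

1. *If $g\ge(1+\delta)g_c$, the ground states of $H$ form a single multiplet of maximal spin $N/2$.*
2. *If $g\le(1-\delta)g_c$ and the graph is bipartite with classes of sizes $N_1,N_2$, the ground states have spin $|N_1-N_2|/2$.*
3. *If $N=2$, the lowest singlet and triplet levels satisfy*
$$E_1^0-E_1^1=2gK-\frac{4w^2}{gU}+o(\varepsilon),$$
*and they cross at some $g\sim g_c$.*

**Remark 1.4 (Comparison with the Hubbard model).** The Hubbard approximation keeps only $w$ and $U$, and predicts $J=-2w^2/(gU)<0$. For $g\ge(1+\delta)g_c$ this has the wrong sign. For $g\gg g_c$ in the range (1.4), the exchange integral alone gives the exact asymptotics of $J$.

**Remark 1.5 (Range of the parameters).** The exponent $M$ and the threshold on $h$ depend on $\mathfrak v_0$ and on the array. We prove nothing in the thermodynamic limit. We also do not reach $g=h^2$, which corresponds to a fixed charge in the operator $h^{-2}H$.

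Section 2 collects what we need about one well, and Section 3 proves Theorem 1.1. Section 4 evaluates $U$ and $K$. In Section 5 we construct a quasi-mode and compute its interaction matrix, in the spirit of [HS]. Theorem 1.2 and Corollary 1.3 are proved in Section 6.

Throughout, $h$ is small, and $c,C,\eta$ are positive constants depending only on $\mathfrak v_0$ and the points $z_k$. We write $X\lesssim Y$ for $X\le h^{-C}Y$. The exponent $M$ is chosen larger than the finitely many exponents that occur in this way. Scalar products are antilinear in the first entry.

## 2. The single well ground state

### 2.1. WKB profile and hopping coefficient

**Proposition 2.1 ([HK, Mo]).**

1. *The eigenvalue $e=-\kappa+O(h)$ is simple, and the rest of the spectrum of $\Pi^2+\mathfrak v_0$ lies above $e+ch$.*
2. *We have $u=h^{-1/2}\mathfrak a_he^{-d/h}$. The amplitude $\mathfrak a_h$ converges to a smooth function $\mathfrak a_0>0$, uniformly on bounded intervals and in $C^2$ on compact subsets of $(0,\infty)$.*
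3. *If $|z_j-z_k|=\ell\geq L$, then $w_{kj}:=\langle u_k,v_ku_j\rangle$ satisfies*
$$|w_{kj}|\sim C(\ell)\,h^{1/2}e^{-(2d(\ell/2)+\tau(\ell))/h},\qquad C(\ell)>0 .$$

Items 1 and 2 are in [HK, Theorem 1.1, Sections 2.3 and 3.3]. The $C^2$ convergence follows from the weighted $H^2$ approximation to all orders given there, together with the radial equation. In item 3, the exponent was found in [HK] and the equivalent is proved in [Mo, Section 4]. Both $d(\ell/2)$ and $\tau(\ell)$ increase with $\ell$, so
$$w_{kj}=o(w)\quad\text{if }|z_j-z_k|>L.\tag{2.1}$$

### 2.2. Global bounds

Set $\mathfrak b=(L-2a)^2/4$ and $\beta=e^{-\mathfrak b/h}$.

**Lemma 2.2.**

1. *For all $r\geq0$, we have $u(r)\le Ch^{-1/2}(1+r)^Ce^{-d(r)/h}$ and $|u'(r)|\lesssim(1+r)^Ce^{-d(r)/h}$.*
2. *If $|z-z'|=\ell\ge L$, then $d(|y-z|)+d(|y-z'|)\ge2d(\ell/2)$, with equality only at the midpoint of $z$ and $z'$.*
3. *If $j\ne k$, then $\|u_j\|_{L^2(\operatorname{supp}v_k)}\lesssim\beta$ and $|\langle u_j,u_k\rangle|\lesssim\beta$.*

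*Proof.* For $r\le a$, the bound on $u$ is in Proposition 2.1. For $r\geq a$, let $p_h=\sqrt{r^2/4-e}$. The function $\exp(-h^{-1}\int_a^rp_h)$ is a supersolution of $-h^2\Delta+p_h^2$, and $0\le d'-p_h\le Ch/r$. The maximum principle gives the bound on $u$. For $u'$, integrate
$$h^2(ru')'=r\,(r^2/4+v_0-e)\,u$$
from $0$ when $r\le h$, and from $+\infty$ otherwise.

Since $v_0\le0$ and $\ell/2>a$, we have $d'<d'(\ell/2)$ on $[0,\ell/2)$ and $d'>d'(\ell/2)$ on $(\ell/2,\infty)$. So $d$ lies above its tangent at $\ell/2$ and touches it only there. Item 2 follows from the triangle inequality.

The first bound in item 3 holds because $d(L-a)\ge\mathfrak b$. For the second, write $u_j=-(\Pi^2-e)^{-1}v_ju_j$. Then
$$\langle u_j,u_k\rangle=\int_0^\infty t\,e^{te}\,\langle v_ju_j,e^{-t\Pi^2}v_ku_k\rangle\,dt .$$
By Mehler's formula, the kernel of $e^{-t\Pi^2}$ has modulus
$$\frac{1}{4\pi h\sinh(ht)}\exp\Big(-\frac{\coth(ht)\,|y-y'|^2}{4h}\Big).$$
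This is at most $\beta/(4\pi h^2t)$ when $|y-y'|\ge L-2a$. Since $e\le-\kappa/2$, the result follows. ∎

For $\mathbf k\in\{1,\dots,N\}^N$, put
$$u_{\mathbf k}=\prod_ju_{k_j}(x_j),\qquad D_{\mathbf k}=\sum_jd(|x_j-z_{k_j}|).$$
The Gram matrix of the $u_{\mathbf k}$ is the identity up to an error $\lesssim\beta$. Since $d(r)\geq r^2/4$ and $W$ is uniformly locally integrable, item 1 gives, for bounded $t$,
$$\int_X(1+W)\,|u_{\mathbf k}u_{\mathbf k'}|\,dx\lesssim e^{-t/h}\qquad\text{if }D_{\mathbf k}+D_{\mathbf k'}\ge t\text{ on }X.\tag{2.2}$$

## 3. Decay of the interacting ground state

In this section we conjugate by the phase $\prod_je^{i\mathbf A(z_j)\cdot x_j/h}$ and write $x_j-z_j=r_je^{i\vartheta_j}$. On the Fourier mode $e^{im\cdot\vartheta}$, with $m\in\mathbb Z^N$, the operator $H_0$ acts as
$$\sum_j\Big(-h^2\big(\partial_{r_j}^2+r_j^{-1}\partial_{r_j}\big)+\Big(\frac{hm_j}{r_j}-\frac{r_j}2\Big)^2+v_0(r_j)\Big).$$
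For $m_j>0$, the magnetic barrier is lowered. We compensate by showing that $W$ rarely produces such modes. The link between angular analyticity and Gaussian decay goes back to Erdős [Er] and Nakamura [Na]. Here we need a weight that keeps the exact exponent up to the Coulomb singularity.

### 3.1. A weight depending on the angular momenta

Let $q=v_0+\kappa$, and fix $\Lambda$ such that $N(e+\kappa)\le(\Lambda-1)h$. As $q(r)\ge c\min(r^2,1)$, we can choose $r_0=C_1\sqrt h$ so that $q\ge\Lambda h$ on $[r_0,\infty)$. With $\bar r=\max(r,r_0)$, define
$$d_h(r)=\int_{r_0}^{\bar r}\sqrt{\rho^2/4+q(\rho)-\Lambda h}\;d\rho,\qquad D_h(r)=\sum_jd_h(r_j).$$
Then $d_h'(r)\ge r/2$ for $r>r_0$. Also $d_h\le d$, and $d-d_h\le Ch|\ln h|$ on bounded intervals. Put
$$p=d_h'(L/2),\qquad \Sigma=2d_h(L/2)-ph,\qquad \mathcal B=\{r:D_h(r)\le\Sigma\}.$$
As in Lemma 2.2, $d_h$ lies above its tangent at $L/2$. Hence
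$$d_h(\rho)+d_h(\rho')\ge\Sigma+p\,(\rho+\rho'-L+h)\qquad(\rho,\rho'\geq0).\tag{3.1}$$
In particular, $r_i+r_j\le L-h$ on $\mathcal B$ for $i\neq j$, so $W\le C/h$ there. We choose $C_0$ so that $\mathfrak s_h\le\Sigma$. Then $\Omega_h\subset\mathcal B$.

For $\lambda>0$ and a real $\mu$ with positive part $\mu^+$, let
$$\psi(r;\lambda,\mu)=\sup_{\rho\ge\bar r}\Big(\mu^+\ln\frac\rho{\bar r}-\lambda d_h(\rho)\Big).$$
For $r\in\mathbb R_+^N$ and $\mu\in\mathbb R^N$, our weight is
$$\varphi(r,\mu)=\min\Big(\Sigma,\ \inf_{0<\lambda<1}\varphi_\lambda(r,\mu)\Big),\qquad\varphi_\lambda=\lambda\Sigma+D_h(r)+\sum_j\psi(r_j;\lambda,\mu_j).$$

**Lemma 3.1.** *We have $\varphi\ge\min(D_h,\Sigma)$, with equality if $\mu=0$. For fixed $\mu$, the function $\varphi$ is Lipschitz in $r$. Almost everywhere, $\partial_{r_j}\varphi=0$ if $r_j<r_0$, and*
$$|\partial_{r_j}\varphi|^2\le\Big(\frac{\mu_j}{r_j}-\frac{r_j}2\Big)^2+q(r_j)-\Lambda h\qquad\text{if }r_j>r_0.\tag{3.2}$$

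*Proof.* We have $\psi\ge-\lambda d_h(r)$, with equality if $\mu\le0$. Thus
$$\varphi_\lambda\ge\lambda\Sigma+(1-\lambda)D_h,\tag{3.3}$$
with equality if all $\mu_j\le 0$. This gives the first claim, and shows that $\varphi=\Sigma$ outside $\mathcal B$.

Now consider one variable, and let $0<\lambda<1$. The function $d_h+\psi$ is constant for $r<r_0$. For $r>r_0$, it equals
$$d_h(r)-\mu^+\ln r+G^*(r),\qquad G^*(r)=\sup_{\rho\ge r}G(\rho),\qquad G(\rho)=\mu^+\ln\rho-\lambda d_h(\rho).$$
Almost everywhere, either $(G^*)'=0$ or $(G^*)'=G'\le0$. In the first case, the derivative of $d_h+\psi$ is $d_h'-\mu^+/r$. In the second case it is $(1-\lambda)d_h'$, which lies between $0$ and $d_h'-\mu^+/r$ because $G'\le0$. So
$$|\partial_{r_j}\varphi_\lambda|\le|d_h'(r_j)-\mu_j^+/r_j| .$$
This bound is independent of $\lambda$ and passes to the infimum. Finally, $2d_h'\ge r$ gives
$$\Big(d_h'-\frac{\mu^+}r\Big)^2\le(d_h')^2-\mu+\frac{\mu^2}{r^2},$$
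whose right side is that of (3.2). ∎

### 3.2. The Coulomb potential in the weighted space

Let $\mathcal Z$ be the operator that multiplies the $m$-th Fourier coefficient by $e^{\varphi(r,hm)/h}$. It is bounded and invertible for each $h$.

**Lemma 3.2.** *We have $\|\mathcal Z\,\mathbf 1_{\Omega_h}W\,\mathcal Z^{-1}\|\le Ch^{-3}$.*

*Proof.* The set $\Omega_h$ is defined by the radii alone. So we may fix $r\in\mathcal B$ and work in $\ell^2(\mathbb Z^N)$. Define
$$\sigma(\mu)=\inf_{\lambda>0}\Big(\lambda\Sigma+\sum_j\psi(r_j;\lambda,\mu_j)\Big).$$
The function $\psi$ is subadditive and positively homogeneous in $(\lambda,\mu)$. Hence $\sigma$ has the same properties in $\mu$. By (3.3), $\sigma\ge0$, and $\sigma(\mu)=0$ if all $\mu_j\le0$. Again by (3.3), $\varphi_\lambda\ge\Sigma$ for $\lambda\ge1$. Therefore $\varphi=\min(\Sigma,D_h+\sigma)$, and
$$\|\mathcal Z\,e^{im'\cdot\vartheta}\mathcal Z^{-1}\|\le e^{\sigma(m')}\qquad(m'\in\mathbb Z^N).\tag{3.4}$$

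Suppose that $m'_i=k\ge0$, $m'_j=l\ge0$, that the other entries vanish, and that $n=k+l\ge1$. The terms $\psi$ for the other indices are nonpositive. By (3.1), for every $\lambda>0$,
$$\sigma(m')\le\sup_{\rho,\rho'>0}\Big(k\ln\frac\rho{\bar r_i}+l\ln\frac{\rho'}{\bar r_j}-\lambda p\,(\rho+\rho'-L+h)\Big).$$
Take $\lambda p=n/(L-h)$ and compute the supremum. With $0^0=1$, we obtain
$$\binom nk\,r_i^kr_j^l\,e^{\sigma(m')}\le\binom nk\Big(\frac kn\Big)^k\Big(\frac ln\Big)^l(L-h)^n\le(L-h)^n.\tag{3.5}$$

Identify $\mathbb R^2$ with $\mathbb C$, and write
$$\frac1{|x_i-x_j|}=\frac{(1-\zeta)^{-1/2}(1-\bar\zeta)^{-1/2}}{|z_i-z_j|},\qquad\zeta=\frac{r_je^{i\vartheta_j}-r_ie^{i\vartheta_i}}{z_i-z_j}.$$
The Taylor coefficients of $(1-\zeta)^{-1/2}$ lie in $(0,1]$, and $|z_i-z_j|\ge L$. By (3.4) and (3.5), the holomorphic factor has weighted norm at most
$$\sum_{n\geq0}(n+1)(1-h/L)^n=(L/h)^2 .$$
The antiholomorphic factor contains only modes with $\sigma=0$. Its weighted norm is at most $\sum_n((r_i+r_j)/L)^n\le L/h$. Summing over the pairs finishes the proof. ∎

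### 3.3. The Agmon estimate

*Proof of Theorem 1.1.* The operator $H_0$ has a gap of size $ch$ above its simple eigenvalue $Ne$. The perturbation $g\mathbf 1_{\Omega_h}W$ has norm at most $Cg/h$. Regular perturbation theory gives a simple lowest eigenvalue $E$ and an eigenfunction $\Phi_0+\Phi'$, with $\Phi'\perp\Phi_0$ and $\|\Phi'\|\le Cgh^{-2}$.Since $\langle\Phi_0,W\Phi_0\rangle=O(1)$, we have $E-Ne=O(g+g^2h^{-3})=O(g)$. The eigenvalue equation reads
$$(H_0-Ne)\Phi'=\big(E-Ne-g\mathbf 1_{\Omega_h}W\big)(\Phi_0+\Phi').\tag{3.6}$$
Pairing it with $\Phi'$ gives $\|\Pi_j\Phi'\|\lesssim g$.

Next, pair (3.6) with $\mathcal Z^2\Phi'$ and integrate by parts in $r$, one mode at a time. After dropping the term $\|h\nabla_r\mathcal Z\Phi'\|^2$ and using Lemma 3.2, we get
$$\langle\mathcal Z\Phi',Q\,\mathcal Z\Phi'\rangle\le Cgh^{-3}\|\mathcal Z\Phi'\|\big(\|\mathcal Z\Phi_0\|+\|\mathcal Z\Phi'\|\big),\tag{3.7}$$
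where
$$Q(r,m)=\sum_j\Big[\Big(\frac{hm_j}{r_j}-\frac{r_j}2\Big)^2+q(r_j)-|\partial_{r_j}\varphi|^2\Big]-N(e+\kappa).$$

By Lemma 3.1, each bracket is nonnegative, and it is at least $\Lambda h$ if $r_j>r_0$. It is also at least $\Lambda h$ if $r_j<r_0$ and $|m_j|\ge m_0$, for a large constant $m_0$. Thus $Q\ge-\Lambda h$ everywhere, and $Q\ge h$ outside
$$\mathcal G=\{(r,m):r_j\le r_0\text{ and }|m_j|<m_0\text{ for all }j\}.$$
On $\mathcal G$, the choice $\lambda=h$ gives $\varphi(r,hm)\le Ch|\ln h|$. Hence $\|\mathbf 1_{\mathcal G}\mathcal Z\Phi'\|\lesssim\|\Phi'\|\lesssim g$.

The function $\Phi_0$ has only the mode $m=0$, and $\varphi(r,0)\le D$. Lemma 2.2 then gives $\|\mathcal Z\Phi_0\|\lesssim1$. Since $gh^{-3}\le h^2$, inequality (3.7) yields $\|\mathcal Z\Phi'\|\lesssim g$. To conclude, we use Parseval's identity and
$$\varphi\ge\min(D_h,\Sigma)\ge\min(D,\mathfrak s)-Ch|\ln h| .\qquad ∎$$

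## 4. About the size of the coefficients

**Proposition 4.1.** *With $\omega=\sqrt{1+2v_0''(0)}$, we have*
$$U\sim\frac12\sqrt{\frac{\pi\omega}h},\qquad K\sim\frac{4\pi^2}L\,\mathfrak a_0(L/2)^4\,e^{-2\mathfrak s/h}.$$

*Proof.* Near the origin, $d(r)\sim\omega r^2/4$. By dominated convergence, $h\,u(\sqrt h|y|)^2$ tends to $\frac\omega{2\pi}e^{-\omega|y|^2/2}$ in $L^1\cap L^2$. The Coulomb form is continuous on $L^1\cap L^2$, and a Gaussian integral gives the formula for $U$.

For $K$, write
$$\overline{u_k}u_j=e^{i\xi_0\cdot y}\varrho(y),\qquad \varrho(y)=u(|y-z_j|)\,u(|y-z_k|),\qquad|\xi_0|=\frac L{2h}.$$
The Fourier transform of $|y|^{-1}$ is $2\pi|\xi|^{-1}$. So the oscillatory integral becomes one with a positive integrand:
$$K=\frac1{2\pi}\int_{\mathbb R^2}\frac{|\hat\varrho(\xi)|^2}{|\xi+\xi_0|}\,d\xi .$$
By Lemma 2.2, we may multiply $\varrho$ by a fixed smooth cutoff near the midpoint $y_*$. This changes $K$ by $O(e^{-(2\mathfrak s+\eta)/h})$.

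Use coordinates $(t_1,t_2)$ centered at $y_*$, with the first axis along the edge. Then
$$d(|y-z_j|)+d(|y-z_k|)=\mathfrak s+\alpha_1t_1^2+\alpha_2t_2^2+O(|t|^3),$$
where $\alpha_1=d''(L/2)$ and $\alpha_2=2d'(L/2)/L$. Note that $\alpha_1\alpha_2=\frac14$.

By Proposition 2.1, the rescaled function $\varrho_h(t)=u(L/2)^{-2}\varrho(y_*+\sqrt h\,t)$ converges in $L^2$ to $e^{-\alpha_1t_1^2-\alpha_2t_2^2}$, whose squared norm is $\pi$. Its second derivatives are bounded in $L^1$, so $|\hat\varrho_h(\xi)|\le C|\xi|^{-2}$. With $\xi_1=\sqrt h\,\xi_0$, we have
$$K=\frac{h^2u(L/2)^4}{\pi L}\int|\hat\varrho_h(\xi)|^2\frac{|\xi_1|}{|\xi+\xi_1|}\,d\xi+O(e^{-(2\mathfrak s+\eta)/h}).$$
The disc $|\xi+\xi_1|\le|\xi_1|/2$ contributes $O(|\xi_1|^{-2})=O(h)$ to the integral. Outside this disc, the quotient is at most $2$ and tends to $1$ pointwise. The integral therefore tends to $(2\pi)^2\pi$. ∎

Together with Proposition 2.1, this proves (1.5). We now compare the small quantities.

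**Lemma 4.2.** *We have $\mathfrak b>\mathfrak s$, and $g_c$ satisfies (1.4). In the range (1.4), the ratios*
$$\beta/g,\qquad w/g,\qquad\varepsilon/g,\qquad\beta^2/w,\qquad\beta^2/\varepsilon$$
*are all $O(e^{-\eta/h})$. Moreover, $e^{-2\mathfrak s/h}\le CK$.*

*Proof.* We have $\mathfrak s\le L^2/8+\sqrt\kappa\,L$ and $\tau\le L^2/8$. By (1.1),
$$2\mathfrak b\ge\frac{L^2}2-2aL>\frac{3L^2}8+2\sqrt\kappa\,L\ge2\mathfrak s+\tau,\qquad \mathfrak b>\frac{49L^2}{256}>\frac{L^2}6>\tau .$$
The claims follow from these inequalities, from $w\lesssim\beta$, and from $\varepsilon\ge2w\sqrt{K/U}$. Indeed, the last quantity has exponential rate $2\mathfrak s+\tau$. ∎

## 5. The interaction matrix

From now on, $g$ satisfies (1.4), and all $o(\cdot)$ are uniform in $g$. We work on $L^2(\mathbb R^{2N})$ and impose the statistics only at the end. Put
$$\|f\|_1^2=\|f\|^2+\sum_j\|\Pi_jf\|^2,$$
and let $\|\cdot\|_{-1}$ be the dual norm. Since $W$ is not locally square integrable, expressions such as $W\Phi_0$ are understood in the dual of the form domain.

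### 5.1. The low energy subspace

Let $P$ be the orthogonal projection onto the span of the $u_{\mathbf k}$, and let $P^\perp=1-P$. Write $H=Ne+T+gW$. Let $n(\mathbf k)$ be the number of pairs $i<j$ with $k_i=k_j$.

**Lemma 5.1.**

1. $\langle f,Wf\rangle\le Ch^{-1}\|f\|_1^2$.
2. $\|TP\|\lesssim\beta$, *and* $\langle f,Tf\rangle\ge ch\|f\|_1^2$ *if $Pf=0$.*
3. $\langle u_{\mathbf k},Wu_{\mathbf k'}\rangle=\delta_{\mathbf k\mathbf k'}\,n(\mathbf k)\,U+O(1)$.

*Proof.* In the plane, $\operatorname{div}(y/|y|)=1/|y|$. Hence $\int|f|^2/|y|\le2\|f\|\,\|\nabla|f|\|$, and the diamagnetic inequality gives item 1.

Let $\mathsf p$ be the projection onto the span of $u_1,\dots,u_N$ in $L^2(\mathbb R^2)$. Lemma 2.2 gives $\|(\Pi^2+V-e)\mathsf p\|\lesssim\beta$, which proves the bound on $TP$.

Apply the IMS formula with a fixed partition of unity that separates the wells. The localization error is $O(h^2)$. Near each well we use the gap of Proposition 2.1, and elsewhere we use $e\le-\kappa/2$. This shows that the form of $\Pi^2+V-e$ is at least $ch$ on $\ker\mathsf p$. Therefore
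$$\Pi^2+V-e\ge ch(1-\mathsf p)-h^{-C}\beta .$$
Summing over the particles gives $\langle f,Tf\rangle\ge ch\|f\|^2$ on $\ker P$. Combining this with $\langle f,Tf\rangle\ge\|f\|_1^2-C\|f\|^2$ proves item 2.

In item 3, the off-diagonal entries are exponentially small by (2.2). On the diagonal, two particles in the same well contribute $U$, and two particles in different wells contribute $O(1)$. ∎

### 5.2. A quasi-mode with one electron in each well

For $\pi\in\mathfrak S_N$, let $(R_\pi f)(x)=f(x_{\pi(1)},\dots,x_{\pi(N)})$. Denote by $\mathcal T$ the set of transpositions $(jk)$ with $j\sim k$. Let $\Phi^{j\to k}$ be $\Phi_0$ with the factor $u_j(x_j)$ replaced by $u_k(x_j)$, and set
$$\mathcal Y=\sum_j\sum_{k\sim j}w_{kj}\,\Phi^{j\to k}\in\operatorname{Ran}P .$$

**Proposition 5.2.** *There are a real number $E_*=Ne+O(g)$ and a function $\Psi$ with $\|\Psi-\Phi_0\|=o(1)$ such that the following hold.*

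1. *We have $(H-E_*)\Psi=\mathcal Y+\mathcal R_*$, where for all $f$ in the form domain*
$$|\langle f,\mathcal R_*\rangle|\le o(\sqrt\varepsilon)\big(\sqrt{gU}\,\|Pf\|+\sqrt h\,\|P^\perp f\|_1\big).$$
2. *For every $\pi\in\mathfrak S_N$,*
$$\langle R_\pi\Psi,(H-E_*)\Psi\rangle=gK\,\mathbf 1_{\mathcal T}(\pi)+o(\varepsilon).$$

*Proof.* **Step 1. Construction.** Take $E$ and $\Phi'$ from Theorem 1.1. Let $\chi=\chi_0((\mathfrak s_h-D)/h)$, where $\chi_0$ is smooth, vanishes on $(-\infty,0]$ and equals $1$ on $[1,\infty)$. The function $D$ is smooth, so $h\nabla\chi$ and $h^2\Delta\chi$ are bounded. Put
$$\Xi=\chi\Phi',\qquad\Psi=\Phi_0+\Xi .$$
Then $\Xi$ is supported in $\Omega_h$, and (1.3) gives
$$\|e^{D/h}\Xi\|+\|\Xi\|_1\lesssim g.\tag{5.1}$$

Write $H=H_0+Y+gW$, with $Y=\sum_j\sum_{k\ne j}v_k(x_j)$. On the support of $Y$ we have $D\ge d(L-a)\geq\mathfrak b>\mathfrak s$. So $Y$ vanishes on $\Omega_h$. Let $W'=gW+Ne-E$. Using (3.6), we find
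$$(H-E)\Phi_0=(Y+W')\Phi_0,\qquad(H-E)\Psi=Y\Phi_0+\mathcal R,\tag{5.2}$$
where
$$\mathcal R=(1-\chi)W'\Phi_0+[H_0,\chi]\Phi' .$$

**Step 2. The remainder $\mathcal R$.** We claim that
$$\|\mathcal R\|_{-1}\lesssim ge^{-\mathfrak s/h},\qquad|\langle u_{\mathbf k},\mathcal R\rangle|\lesssim ge^{-(\mathfrak s+\eta)/h}.\tag{5.3}$$
On the support of $1-\chi$ we have $D\ge\mathfrak s_h-h$. To estimate the first term of $\mathcal R$ in the dual norm, use Cauchy–Schwarz, item 1 of Lemma 5.1, and (2.2). For the second term, move the commutator onto the test function $f$. We have $\|[H_0,\chi]f\|\le C\|f\|_1$, and $\|\Phi'\|_{L^2(\operatorname{supp}\nabla\chi)}\lesssim ge^{-\mathfrak s/h}$ by (1.3). This proves the first bound.

At the unique zero of $D_{\mathbf k}$, the function $D$ is either $0$ or at least $d(L)>\mathfrak s$. So, for small $\eta$, we have $D_{\mathbf k}\ge2\eta$ on $\{|D-\mathfrak s|\le2\eta\}$. It follows that $D+D_{\mathbf k}\ge\mathfrak s+\eta$ on the support of $1-\chi$. It also follows that $\|[H_0,\chi]u_{\mathbf k}\|\lesssim e^{-\eta/h}$. This proves the second bound.

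**Step 3. The hopping term.** By Lemma 2.2, $\|Y\Phi_0\|\lesssim\beta$. Moreover,
$$\langle u_{\mathbf k},Y\Phi_0\rangle=\sum_j\sum_{l\ne j}\langle u_{k_j},v_lu_j\rangle\prod_{i\ne j}\langle u_{k_i},u_i\rangle .\tag{5.4}$$
Each term is $\lesssim\beta^2$, unless $k_j=l$ and $k_i=i$ for all $i\ne j$. In that case it equals $w_{lj}$. By (2.1) and Lemma 4.2,
$$\langle u_{\mathbf k},Y\Phi_0-\mathcal Y\rangle=o(w).\tag{5.5}$$

**Step 4. Proof of item 1.** Let $E_*$ be the Rayleigh quotient of $\Psi$. From (5.1)–(5.4),
$$|E_*-E|\lesssim\beta^2+ge^{-(\mathfrak s+\eta)/h}+g^2e^{-\mathfrak s/h}.\tag{5.6}$$
We have
$$\mathcal R_*=Y\Phi_0-\mathcal Y+\mathcal R-(E_*-E)\Psi .$$
Since $gU\varepsilon=g^2UK+w^2$, the estimates (5.3), (5.5) and (5.6) show that $\langle u_{\mathbf k},\mathcal R_*\rangle=o(\sqrt{gU\varepsilon})$ for every $\mathbf k$, provided $M$ is large. On $\ker P$, we have
$$|\langle f,\mathcal R_*\rangle|\lesssim(\beta+ge^{-\mathfrak s/h})\|f\|_1 .$$
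By Lemma 4.2, $\beta^2+g^2e^{-2\mathfrak s/h}\le Ch^M\varepsilon$. This proves item 1.

**Step 5. Proof of item 2.** For $\pi=\mathrm{id}$, the left side vanishes by the choice of $E_*$. Let $\pi\ne\mathrm{id}$ and $D^\pi=R_\pi D$. In $D+D^\pi$, each index moved by $\pi$ contributes at least $\mathfrak s$, by Lemma 2.2. So
$$D+D^\pi\ge2\mathfrak s.\tag{5.7}$$
This improves to $2\mathfrak s+\eta$ if $\pi\notin\mathcal T$. It also improves to $2\mathfrak s+\eta$ on the support of $Y$, for any $\pi\neq\mathrm{id}$. Indeed, one index there contributes at least $\mathfrak b>\mathfrak s$, and some other index is moved by $\pi$.

By (5.1) and (5.7), $|\langle R_\pi\Psi,\Psi\rangle|\lesssim e^{-2\mathfrak s/h}$. In view of (5.6), we may replace $E_*$ by $E$ with an error $o(gK)$.

Also by (5.7), the supports of $\Xi$ and $R_\pi\Xi$ are disjoint. The term quadratic in $\Xi$ therefore vanishes. On the support of $R_\pi\Xi$ we have $|W'|\le Cg/h$. Hence, by (5.1) and (5.2),
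$$|\langle R_\pi\Xi,(H-E)\Phi_0\rangle|\lesssim g^2e^{-2\mathfrak s/h}+ge^{-(2\mathfrak s+\eta)/h}.$$
This is $o(gK)$ for large $M$. The other mixed term is the complex conjugate of the same expression with $\pi^{-1}$ in place of $\pi$.

It remains to evaluate $\langle R_\pi\Phi_0,(Y+W')\Phi_0\rangle$. By (5.4), the contribution of $Y$ is $\lesssim\beta^2$, hence $o(\varepsilon)$. If $\pi\notin\mathcal T$, the contribution of $W'$ is $o(gK)$ by (2.2).

If $\pi=(jk)\in\mathcal T$, the term $g|x_j-x_k|^{-1}$ contributes exactly $gK$. Every other term of $W'$ produces at least one overlap $\langle u_j,u_k\rangle$ or its conjugate as a factor. Its contribution is then $\lesssim g\beta e^{-\mathfrak s/h}$, which is $o(gK)$ because $\mathfrak b>\mathfrak s$. ∎

## 6. The eigenvalue asymptotics

### 6.1. Towards the proof of the main theorem

For $\gamma\in\ell^2(\mathfrak S_N)$, put
$$I\gamma=\sum_\pi\gamma_\pi R_\pi\Psi,\qquad B\gamma=\sum_\pi\gamma_\pi R_\pi\mathcal Y,\qquad(\Theta\gamma)_\pi=\sum_{\theta\in\mathcal T}\gamma_{\pi\theta}.$$
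Then $I^*I=1+o(1)$. By Proposition 5.2,
$$\langle I\gamma,(H-E_*)I\gamma\rangle=gK\langle\gamma,\Theta\gamma\rangle+o(\varepsilon)|\gamma|^2.\tag{6.1}$$

Each $R_\pi\Phi^{j\to k}$ is one of the $u_{\mathbf k}$, with $n(\mathbf k)=1$. Two of these functions coincide exactly when they have the same ordered pair $(j,k)$ and their permutations are equal or differ by right multiplication by $(jk)$. Each edge gives two ordered pairs. Hence
$$\|B\gamma\|^2=2w^2\langle\gamma,(|\mathcal T|+\Theta)\gamma\rangle+o(w^2)|\gamma|^2.\tag{6.2}$$
The effective matrix is therefore
$$\mathsf A=gK\,\Theta-\frac{2w^2}{gU}(|\mathcal T|+\Theta)=J\Theta-\frac{2|\mathcal T|w^2}{gU}=O(\varepsilon).$$

**Lemma 6.1.** *If $f\perp\operatorname{Ran}I$, then*
$$\langle f,(H-E_*)f\rangle\ge(1-o(1))\,gU\|Pf\|^2+ch\|P^\perp f\|_1^2 .$$

*Proof.* We have $\langle R_\pi\Phi_0,f\rangle=-\langle R_\pi\Xi,f\rangle=o(1)\|f\|$. So the coefficients of $Pf$ on the $u_{\mathbf k}$ with $n(\mathbf k)=0$ are $o(1)\|f\|$. Since $U\to\infty$, item 3 of Lemma 5.1 gives
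$$\langle Pf,WPf\rangle\ge U\big(\|Pf\|^2-o(1)\|f\|^2\big).$$
As $W\ge0$, we also have
$$\langle f,Wf\rangle\ge(1-h)\langle Pf,WPf\rangle-Ch^{-2}\|P^\perp f\|_1^2 .$$
Combine these inequalities with item 2 of Lemma 5.1. The errors are absorbed because $E_*-Ne=O(g)$, $\beta/g$ is exponentially small, and $g\le h^5$. ∎

**Lemma 6.2.**

1. *If $F=I\gamma+f$ with $f\perp\operatorname{Ran}I$, then*
$$\langle F,(H-E_*)F\rangle\ge\langle\gamma,\mathsf A\gamma\rangle-o(\varepsilon)|\gamma|^2+hgU\|f\|^2 .$$
2. *If $F=I\gamma-(gU)^{-1}B\gamma$, then $\|F\|^2=(1+o(1))|\gamma|^2$ and*
$$\langle F,(H-E_*)F\rangle=\langle\gamma,\mathsf A\gamma\rangle+o(\varepsilon)|\gamma|^2 .$$

*Proof.* The operator $H$, the projection $P$ and the norm $\|\cdot\|_1$ are invariant under the $R_\pi$. So Proposition 5.2 gives
$$|\langle f,(H-E_*)I\gamma\rangle|\le\big(\|B\gamma\|+o(\sqrt{gU\varepsilon})|\gamma|\big)\|Pf\|+o(\sqrt{h\varepsilon})\,|\gamma|\,\|P^\perp f\|_1 .$$
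Use Lemma 6.1, set aside the term $hgU\|f\|^2$, and complete the squares in $\|Pf\|$ and $\|P^\perp f\|_1$. Since $\|B\gamma\|^2\le CgU\varepsilon|\gamma|^2$, we obtain
$$2\operatorname{Re}\langle f,(H-E_*)I\gamma\rangle+\langle f,(H-E_*)f\rangle\ge-\frac{\|B\gamma\|^2}{gU}-o(\varepsilon)|\gamma|^2+hgU\|f\|^2 .$$
Item 1 now follows from (6.1) and (6.2).

For item 2, the norm estimate holds because $w/(gU)\to0$. Proposition 5.2 and Lemma 5.1 give
$$\langle B\gamma,(H-E_*)I\gamma\rangle=\|B\gamma\|^2+o(gU\varepsilon)|\gamma|^2,$$
$$\langle B\gamma,(H-E_*)B\gamma\rangle=(1+o(1))\,gU\|B\gamma\|^2 .$$
Expand the quadratic form and use (6.1) and (6.2) again. ∎

### 6.2. Proof of the main theorem

*Proof of Theorem 1.2.* The preceding estimates extend componentwise to functions with values in $(\mathbb C^2)^{\otimes N}$. The maps $I$ and $B$ commute with the spin operators, and they intertwine left translation on $\mathfrak S_N$ with $R_\pi$. The decomposition $F=I\gamma+f$ and the trial states of Lemma 6.2 therefore respect both antisymmetry and total spin.

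Let $\mathsf P_\pi$ be the operator permuting the spins. The function $I\gamma$ is antisymmetric exactly when
$$\gamma_\pi=\operatorname{sgn}(\pi)\,\mathsf P_\pi\gamma_{\rm id}\qquad(\pi\in\mathfrak S_N).$$
Such vectors are parametrized by $\gamma_{\rm id}\in(\mathbb C^2)^{\otimes N}$. On them, $\Theta$ acts as
$$-\sum_{\theta\in\mathcal T}\mathsf P_\theta=-2\sum_{\text{edges }\{j,k\}}\mathbf S_j\cdot\mathbf S_k-\frac{|\mathcal T|}2 .$$
Thus $E_*+\mathsf A$ acts as $\mathcal E+\mathsf H$, where
$$\mathcal E=E_*-|\mathcal T|\Big(\frac J2+\frac{2w^2}{gU}\Big).$$

Fix $s$ and $n\le n_s$. Item 2 of Lemma 6.2 and the min-max principle give $E_n^s\le\mathcal E+\nu^s_n+o(\varepsilon)$.

For the reverse inequality, consider the electron states $F=I\gamma+f$ of spin $s$ for which $\gamma$ is orthogonal to the first $n-1$ eigenvectors of $\mathsf A$ in that sector. They form a subspace of codimension $n-1$. We have
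$$\|F\|^2=(1+o(1))|\gamma|^2+\|f\|^2,\qquad \mathsf A=O(\varepsilon),\qquad\varepsilon=o(hgU).$$
So item 1 of Lemma 6.2 gives $E_n^s\ge\mathcal E+\nu_n^s-o(\varepsilon)$.

Finally, Lemma 6.1 applies on the subspace $\{\gamma=0\}$, of codimension $n_s$. It yields $E^s_{n_s+1}\ge\mathcal E+gU/2$. In particular, the first $n_s$ min-max values are eigenvalues. The statements about $g_c$ were proved in Section 4. ∎

*Proof of Corollary 1.3.* We have
$$J=gK\Big(1-\frac{g_c^2}{g^2}\Big),\qquad\varepsilon=gK\Big(1+\frac{g_c^2}{2g^2}\Big).$$
In items 1 and 2 it follows that $|J|\ge c_\delta\,\varepsilon$ for some $c_\delta>0$. The errors in Theorem 1.2 are then negligible compared with the gaps of $\mathsf H$.

If $J>0$, then $\mathsf H$ equals $J\sum_{\theta\in\mathcal T}(1-\mathsf P_\theta)$ up to a constant. Since the graph is connected, $\mathcal T$ generates $\mathfrak S_N$. The ground states of $\mathsf H$ are thus the symmetric tensors, which form the single multiplet of spin $N/2$.

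If $J<0$, we use the theorem of Lieb and Mattis [LM2]: the ground states of the spin-$\frac12$ Heisenberg antiferromagnet on a connected bipartite graph have spin $|N_1-N_2|/2$.

For $N=2$, the singlet and triplet eigenvalues of $\mathsf H$ are $3J/2$ and $-J/2$, which gives the formula in item 3. The levels $E_1^0$ and $E_1^1$ depend continuously on $g$. By items 1 and 2, their difference changes sign between $(1-\delta)g_c$ and $(1+\delta)g_c$, for every fixed $\delta$ and all small $h$. ∎
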